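\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
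\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Blowup algebras of symmetric determinantal and Pfaffian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in characteristic zero and for all sizes, the defining equations of the special fibers and Rees algebras of the ideals of minors of a generic symmetric matrix and of the ideals of Pfaffians of a generic skew-symmetric matrix. The relations among symmetric minors of a given size are generated by one explicit family of quadrics, and the relations among Pfaffians of a given size by one explicit family of cubics. All these ideals, and all their products, are of fiber type. We prove the fiber type property for the minors of a generic matrix as well, which answers a question of Huang, Perlman, Polini, Raicu, and Sammartano. As an application, we obtain the prime ideal of the variety of complete quadrics. We also show that the algebra of $t$-minors of a symmetric matrix, although quadratic, is Koszul only when it is a polynomial ring.
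\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field of characteristic $0$. The \emph{generic symmetric} and \emph{generic skew-symmetric} matrices of size $n$ are
$$
X=\begin{pmatrix}
x_{11}&x_{12}&\cdots&x_{1n}\\
x_{12}&x_{22}&\cdots&x_{2n}\\
\vdots&\vdots&\ddots&\vdots\\
x_{1n}&x_{2n}&\cdots&x_{nn}
\end{pmatrix}
\qquad\text{and}\qquad
X=\begin{pmatrix}
0&x_{12}&\cdots&x_{1n}\\
-x_{12}&0&\cdots&x_{2n}\\
\vdots&\vdots&\ddots&\vdots\\
-x_{1n}&-x_{2n}&\cdots&0
\end{pmatrix},
$$
where the $x_{ij}$ are indeterminates. We write $I_t\subset S=\KK[X]$ for the ideal of $t$-minors in the first case, and for the ideal of $2t$-Pfaffians in the second. We also write $I_t$ for the ideal of $t$-minors of a \emph{generic} matrix, that is, a rectangular matrix of distinct indeterminates.

The implicitization problem for $I_t$ asks for the equations of its special fiber $\cF(I_t)$ and of its Rees algebra $\cR(I_t)$. The former are the algebraic relations among the minors, or Pfaffians, of a fixed size. For maximal minors of a generic matrix, the answer is given by the Pl\"ucker relations and the linear syzygies. The problem has also been solved for rational normal scrolls \cite{CHV,Sam} and for $2$-determinantal ideals \cite{RS}. For coordinate sections of square Hankel matrices, Cunha, Mostafazadehfard, Ramos, and Simis \cite{CMRS} asked whether the ideal of sub-maximal minors is of fiber type, and whether quadrics and cubics define its special fiber. Ansaldi, Lira, Mostafazadehfard, Saloni, and Seccia \cite{ALMSS} computed the special fiber for the two extremal sections and found that a single zero entry forces an equation whose degree grows with the matrix. In all these cases the ideal can be written as an ideal of \emph{maximal} minors.

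Without such a reduction the problem is much harder. For generic matrices, Bruns, Conca, and Varbaro \cite{BCV} found quadratic and cubic relations and conjectured that they suffice. Huang, Perlman, Polini, Raicu, and Sammartano \cite{HPPRS} proved this for $t=2$. They asked whether $I_2$ is of fiber type, and confirmed it for matrices with three columns \cite[Section 7]{HPPRS}. For symmetric and skew-symmetric matrices, the powers of $I_t$ were described as representations in \cite{Ab,AD}, the ideals of linear type were studied in \cite{Ko,Ba}, and degree bounds for the Rees algebras of specializations appear in \cite{CP}. To our knowledge, the equations were known only in the linear type cases and for small matrices, such as symmetric $4\times4$ matrices \cite{BFS}.

We settle both questions, on the degrees of the relations and on fiber type, for symmetric and skew-symmetric matrices of every size. Below, a \emph{product} is an ideal $I_{t_1}\cdots I_{t_s}$ with $s\ge1$, where repetitions are allowed.

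\begin{maintheorem}
\begin{enumerate}
\item Let $X$ be a generic symmetric matrix.
\begin{itemize}
\item The defining ideal of $\cF(I_t)$ is generated by the exchange quadrics \eqref{eq:quadric}. The ring $\cF(I_t)$ is Koszul if and only if $t\in\{1,n-1,n\}$.
\item The Rees algebra of every product is defined by quadrics, so every product is of fiber type. The multihomogeneous prime ideal of the variety of complete quadrics is generated by exchange quadrics.
\end{itemize}
\item Let $X$ be a generic skew-symmetric matrix.
\begin{itemize}
\item The defining ideal of $\cF(I_t)$ is generated by the exchange cubics \eqref{eq:cubic}. These cubics and the linear syzygies define $\cR(I_t)$.
\item Every product is of fiber type, and its Rees algebra is defined in degrees at most $3$.
\end{itemize}
\item Let $X$ be a generic matrix. Then every product is of fiber type.
\end{enumerate}
\end{maintheorem}

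The statements on products are deduced from the corresponding statements on multi-Rees algebras. In cases (1) and (2) we also describe the minimal equations of $\cF(I_t)$ as a representation of $\GL_n$ (Corollaries \ref{cor:symmin} and \ref{cor:pfmin}). The failure of the Koszul property shows that (1) cannot be proved by exhibiting a quadratic Gr\"obner basis, as was possible for scrolls.

As in \cite[Section 1.3]{BCV}, we lift the problem from symmetric powers to tensor products of exterior powers. Skew Howe duality \cite{Ho} then turns it into a system of linear equations in one weight space of an irreducible $\gl_N$-module, where $N$ depends on the degree of the relation and not on $n$. The main observation is that, in the Gelfand--Tsetlin basis, this system implies recurrences with only \emph{two} terms. It is enough to know that their coefficients are nonzero, and no plethysm is needed to prove generation.

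\subsection*{Outline of the paper}
Section \ref{sec:prelim} sets up the translation into linear algebra and proves two lemmas on partitions. Section \ref{sec:sym} treats symmetric matrices (Theorem \ref{thm:sym}) and the application to complete quadrics. Section \ref{sec:pf} treats Pfaffians (Theorem \ref{thm:pf}), and Section \ref{sec:gen} proves the fiber type property for generic matrices (Theorem \ref{thm:gen}). Some open problems are collected in Section \ref{sec:questions}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Blowup algebras}
Let $W_t\subset S_t$ be the span of the minors or Pfaffians that generate $I_t$. Thus $W_1=S_1$, and we set $W_0=\KK$. For a sequence $\bt=(t_1,\dots,t_s)$ of positive integers with all $W_{t_i}\neq0$, put
$$
\cA(\bt)=\KK[W_{t_1}y_1,\dots,W_{t_s}y_s]\subset S[y_1,\dots,y_s],
\qquad
\cP(\bt)=\Sym(W_{t_1}\oplus\dots\oplus W_{t_s}),
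$$
and let $\cK(\bt)$ be the kernel of $\cP(\bt)\to\cA(\bt)$. Then
$$
\cF(I_t)\cong\cA(t),\qquad \cR(I_t)=S[I_ty]\cong\cA(1,t),
$$
and $\cA(1,\bt)$ is the multi-Rees algebra of $I_{t_1},\dots,I_{t_s}$. In $\cP(1,\bt)=S\otimes\cP(\bt)$, the $x_{ij}$ have bidegree $(1,0)$ and the other variables have bidegree $(0,1)$. We use the same convention for the Rees algebra of any ideal generated in one degree.

\begin{Definition}
Such an ideal is \emph{of fiber type} if the defining ideal of its Rees algebra has generators of bidegrees $(*,1)$ and $(0,*)$.
\end{Definition}

The following standard argument passes from multi-Rees algebras to products.

\begin{Lemma}\label{lem:diag}
Let $c\ge2$. If $\cK(1,\bt)$ is generated in bidegrees $(1,1)$ and $(0,l)$ with $l\le c$, then so is the defining ideal of $\cR(I_{t_1}\cdots I_{t_s})$.
\end{Lemma}

\begin{proof}
This Rees algebra is the part of $\cA(1,\bt)$ in multidegrees $(k,l,\dots,l)$. The corresponding part of $\cP(1,\bt)$ is the tensor product of $S$ with a Segre ring, so it is defined in bidegree $(0,2)$. A generator of $\cK(1,\bt)$ of multidegree $(k,l_1,\dots,l_s)$ contributes generators of bidegree $(k,\max_i l_i)$ to the corresponding part of the ideal.
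\end{proof}

\subsection{Skew Howe duality}
A partition of length $k$ is a weakly decreasing vector in $\NN^k$; zero entries are allowed. We write $|\lambda|$ for the sum of the entries and $\eps_i$ for the unit vectors. The dominance relation $\lambda\trianglerighteq\mu$ means that $|\lambda|=|\mu|$ and $\lambda_1+\dots+\lambda_q\ge\mu_1+\dots+\mu_q$ for all $q$.

Let $V=\KK^n$. We denote by $\Sigma_\lambda V$ the irreducible $\GL(V)$-module whose diagram has \emph{columns} of lengths $\lambda_1,\lambda_2,\dots$; it is zero if $\lambda_1>n$. For $\lambda$ of length $N$, let $L_\lambda$ be the irreducible $\gl_N$-module of highest weight $\lambda$. Weight spaces are denoted by square brackets.

Let $\cE_N=\bigwedge(V\otimes\KK^N)$, with generators $e_{ip}$ for $1\le i\le n$ and $1\le p\le N$. The operators
$$
E_{pq}=\sum_i e_{ip}\frac{\partial}{\partial e_{iq}},\qquad [E_{pq},E_{rs}]=\delta_{qr}E_{ps}-\delta_{ps}E_{rq},
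$$
define an action of $\gl_N$, and $\cE_N[m_1,\dots,m_N]=\bigwedge^{m_1}V\otimes\dots\otimes\bigwedge^{m_N}V$. Skew Howe duality \cite[Section 4.1]{Ho} is the decomposition
\begin{equation}\label{eq:howe}
\cE_N=\bigoplus_\lambda\Sigma_\lambda V\otimes L_\lambda .
\end{equation}
Each $L_\lambda$ has a nondegenerate symmetric bilinear form for which the adjoint $E_{pq}^\top$ of $E_{pq}$ is $E_{qp}$. Distinct weight spaces are orthogonal.

For $\alpha\in\NN^d$ we define the \emph{doubled} vector $\wt\alpha\in\NN^N$, together with a bilinear form $\omega$ on $\KK^N$, as follows.
\begin{itemize}
\item If $X$ is symmetric, then $N=2d$ and $\wt\alpha=(\alpha_1,\alpha_1,\dots,\alpha_d,\alpha_d)$. The only nonzero entries of $\omega$ are $\omega_{2a-1,2a}=-\omega_{2a,2a-1}=1$.
\item If $X$ is skew-symmetric, then $N=d$, $\wt\alpha=2\alpha$, and $\omega_{pq}=\delta_{pq}$.
\end{itemize}
In both cases $S=\bigoplus_\alpha\Sigma_{\wt\alpha}V$, summed over all partitions \cite[I.5, Example 5]{Mac}.

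The rule $B(e_{ip},e_{jq})=x_{ij}\omega_{pq}$ defines an $S$-valued alternating form on $V\otimes\KK^N$. Define a $\GL(V)$-equivariant map
$$
\pi\colon\cE_N\to S,\qquad \pi(u_1\wedge\dots\wedge u_{2k})=\Pf\big(B(u_i,u_j)\big),
$$
with $\pi=0$ in odd degrees. Then
\begin{equation}\label{eq:invariance}
\pi\circ A=0\quad\text{for every $A$ in the Lie algebra of the form $\omega$.}
\end{equation}
The restriction $\pi_w$ of $\pi$ to $\cE_N[\wt w]$ sends a basis vector to the corresponding product of $d$ minors or Pfaffians, up to a sign that depends only on $w$. Its image is $W_{w_1}\cdots W_{w_d}$.

From now on $w=(w_1\ge\dots\ge w_d\ge1)$. A multigraded component of $\cP(\bt)$ of total degree $d$ is a quotient of $\cE_N[\wt w]$, where $w$ lists the sizes $t_i$ with their multiplicities. The corresponding component of $\cK(\bt)$ is the image of $\ker\pi_w$.

The next lemma goes back to \cite{Ab,AD}, following \cite{DEP}. We include a short proof.

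\begin{Lemma}\label{lem:image}
We have $W_{w_1}\cdots W_{w_d}=\bigoplus_{\alpha\trianglerighteq w}\Sigma_{\wt\alpha}V$.
\end{Lemma}

\begin{proof}
If $L_{\wt\alpha}[\wt w]\ne0$, then $\alpha\trianglerighteq w$. So \eqref{eq:howe} gives one inclusion.

For the other, let $a\ge b\ge1$. In the symmetric case, $\mathfrak{sl}_2$-theory shows that $E_{13}$ maps $\cE_4[a,a+1,b,b-1]$ onto $\cE_4[a+1,a+1,b-1,b-1]$, and $\pi E_{13}=\pi E_{42}$ by \eqref{eq:invariance}. In the skew-symmetric case, $E_{12}$ maps $\cE_2[2a+1,2b-1]$ onto $\cE_2[2a+2,2b-2]$, and $\pi E_{12}=\pi E_{21}$. In both cases $W_{a+1}W_{b-1}\subset W_aW_b$. Hence $W_{\alpha_1}\cdots W_{\alpha_d}\subset W_{w_1}\cdots W_{w_d}$ for $\alpha\trianglerighteq w$. If $\Sigma_{\wt\alpha}V\ne0$, the smaller space contains its highest weight vector, a product of leading principal minors or Pfaffians.
\end{proof}

By an \emph{operator} we mean a family of linear endomorphisms of the modules $L_\lambda$ that shift weights by a fixed vector, for instance a monomial in the $E_{pq}$. It acts on $\cE_N$ through \eqref{eq:howe}.

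\begin{Proposition}\label{prop:criterion}
Let $\cD$ be a set of operators with $\pi D=0$ for all $D\in\cD$, and put
$$
\cN_\lambda(w)=\{v\in L_\lambda[\wt w]\mid D^\top v=0\text{ for all }D\in\cD\}.
$$
Suppose that $\dim\cN_\lambda(w)\le1$ for all $\lambda$, and that $\cN_\lambda(w)=0$ unless $\lambda$ is doubled. Then
$$\ker\pi_w=\sum_{D\in\cD}(D\cE_N)[\wt w].$$
\end{Proposition}

\begin{proof}
The quotient of $\cE_N[\wt w]$ by the right-hand side is $\bigoplus_\lambda\Sigma_\lambda V\otimes\cN_\lambda(w)^*$. It is multiplicity free, and its summands have the form $\Sigma_{\wt\alpha}V$ with $\alpha\trianglerighteq w$. It maps onto $W_{w_1}\cdots W_{w_d}$, and this map is injective by Lemma \ref{lem:image}.
\end{proof}

\subsection{Gelfand--Tsetlin bases}
For vectors $\nu$ and $\lambda$ of lengths $k-1$ and $k$, write $\nu\prec\lambda$ if $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i$. A \emph{pattern} $\Gamma$ is a chain of partitions $\Gamma_1\prec\dots\prec\Gamma_N$, called its rows, where $\Gamma_k$ has length $k$. Its \emph{weight} has entries $|\Gamma_k|-|\Gamma_{k-1}|$. If all other rows are fixed, the entries of row $k<N$ range independently over intervals of integers. We write $\Gamma\pm\eps_{ki}$ for the array obtained by changing entry $i$ of row $k$ by $\pm1$.

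The module $L_\lambda$ has a basis of weight vectors $\xi_\Gamma$, indexed by the patterns with top row $\Gamma_N=\lambda$, with the following properties \cite[Section 2]{Mo}.
\begin{enumerate}
\item[(G1)] The vectors $\xi_\Gamma$ with prescribed rows $k,\dots,N$ form the Gelfand--Tsetlin basis of a $\gl_k$-submodule isomorphic to $L_{\Gamma_k}$.
\item[(G2)] The vector $E_{k,k+1}\xi_\Gamma$ is a linear combination, with \emph{all coefficients nonzero}, of those $\xi_{\Gamma+\eps_{ki}}$ for which $\Gamma+\eps_{ki}$ is a pattern. The same holds for $E_{k+1,k}\xi_\Gamma$ and $\Gamma-\eps_{ki}$.
\end{enumerate}
To see the nonvanishing, put $l_{ki}=\Gamma_{ki}-i$. The numerators of the coefficients in \cite[Theorem 2.3]{Mo} are $\prod_j(l_{ki}-l_{k\pm1,j})$. They vanish only if $\Gamma_{ki}=\Gamma_{k\pm1,i}$, and then $\Gamma\pm\eps_{ki}$ is not a pattern. The \emph{support} $\supp v$ of $v\in L_\lambda$ is the set of patterns that occur in $v$.

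Set $\Omega_{pq}=E_{pq}E_{qp}$, and let $Z_k=\sum_{p,q\le k}\Omega_{pq}$ be the Casimir element of $\gl_k$. The action of the $\Omega_{pq}$ on weight spaces was studied for a different purpose in \cite{MT}. Write $\equiv$ for equality up to adding a polynomial in the $E_{pp}$. Such a polynomial is a scalar on each weight space. We have
\begin{equation}\label{eq:casimir}
\Omega_{pq}\equiv\Omega_{qp},\qquad Z_k\equiv2\sum_{p<q\le k}\Omega_{pq}.
\end{equation}
Call two partitions \emph{neighbors} if their difference is $\eps_i-\eps_j$ with $i\ne j$. We need two consequences of (G1) and (G2).
\begin{enumerate}
\item[(G3)] A pattern $\Gamma'\neq\Gamma$ occurs in $\Omega_{k,k+1}\xi_\Gamma$ if and only if it arises from $\Gamma$ by replacing row $k$ with a neighbor.
\item[(G4)] The operator $Z_k$ multiplies $\xi_\Gamma$ by $z(\Gamma_k)$, where $z(\nu)=\sum_i\nu_i(\nu_i+k+1-2i)$. Neighbors have different values of $z$.
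\end{enumerate}
For (G3), if $\Gamma'=\Gamma+\eps_{ki}-\eps_{kj}$ is a pattern, then so is $\Gamma-\eps_{kj}$, and it is the only possible intermediate step. For (G4), write two neighbors as $\tau+\eps_i$ and $\tau+\eps_j$, where $\tau$ is their entrywise minimum. The difference of their values is $2(\tau_i-i)-2(\tau_j-j)\ne0$.

\subsection{Linked partitions}
A partition $\beta$ of length $m\le d$ is \emph{admissible} if $\beta\trianglerighteq(w_1,\dots,w_m)$. Equivalently, it is the top row of a pattern of weight $(w_1,\dots,w_m)$. Two admissible neighbors $\beta,\beta'$ are \emph{linked} if there is an admissible $\gamma$ with $\gamma\prec\beta$ and $\gamma\prec\beta'$.

\begin{Lemma}\label{lem:link}
Let $\beta$ be admissible of length $m$, let $i<j\le m$, and suppose that $\beta'=\beta+\eps_i-\eps_j$ is a partition. If $j=m$ or $\beta_{j+1}<w_m$, then $\beta$ and $\beta'$ are linked.
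\end{Lemma}

\begin{proof}
The partition $\beta'$ dominates $\beta$, so it is admissible. The conditions $\gamma\prec\beta$ and $\gamma\prec\beta'$ say that $a_k\le\gamma_k\le b_k$ for $k<m$, where
$$a_k=\beta_{k+1}+\delta_{k+1,i},\qquad b_k=\beta_k-\delta_{kj}.$$
We have $a_k\le b_k$ because $\beta'$ is a partition. We claim that, for $0\le q\le m-1$,
\begin{equation}\label{eq:bounds}
\sum_{k=1}^q b_k\ge\sum_{k=1}^q w_k,\qquad \sum_{k=q+1}^{m-1}a_k\le\sum_{k=q+1}^{m-1}w_k .
\end{equation}
For $q<j$, the first inequality follows from admissibility. For $q\ge j$ we have $\beta_k<w_k$ for all $k>q$, so $\sum_{k\le q}\beta_k>\sum_{k\le q}w_k$, which suffices.

For the second inequality we may assume $q\le m-2$. Then
$$\beta_{q+2}+\dots+\beta_m\le w_{q+2}+\dots+w_m\le w_{q+1}+\dots+w_{m-1}.$$
We are done unless both are equalities and $i\ge q+2$. In that case $w_{q+1}=\dots=w_m$, and admissibility gives $\beta_{q+1}\le w_m$. Hence $\beta_{q+1}=\dots=\beta_m=w_m$, which contradicts $\beta_{i-1}>\beta_i$.

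By \eqref{eq:bounds}, the number $w_1+\dots+w_{m-1}$ lies between $\sum a_k$ and $\sum b_k$. So it is the size of an integer vector
$$\gamma=(b_1,\dots,b_{r-1},\gamma_r,a_{r+1},\dots,a_{m-1}),\qquad a_r\le\gamma_r\le b_r.$$
This vector is admissible, by the first inequality in \eqref{eq:bounds} for $q<r$ and by the second for $q\ge r$.
\end{proof}

Let $d\ge3$, and let $\alpha\in(\frac12\NN)^d$ be weakly decreasing with $|\alpha|=|w|$. Denote by $\cB_\alpha$ the set of admissible partitions $\beta\prec\alpha$. A subset $\cB\subset\cB_\alpha$ is \emph{closed} if it has the following property:
\begin{center}
if $\beta\in\cB$ is linked to $\beta'=\beta+\eps_i-\eps_j$, with $\beta_i<\alpha_i$ and $\beta_j>\alpha_{j+1}$, then $\beta'\in\cB$.
\end{center}
Here $i$ and $j$ may come in either order. If $\alpha$ is integral, the two inequalities just say that $\beta'\prec\alpha$.

\begin{Lemma}\label{lem:closed}
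A nonempty closed set $\cB$ contains an element of the form
\begin{equation}\label{eq:greedy}
(\alpha_1,\dots,\alpha_{p-1},\ \alpha_p+\alpha_{p+1}-w_d,\ \alpha_{p+2},\dots,\alpha_d),\qquad 1\le p\le d-1.
\end{equation}
If $\alpha$ is integral, then $\cB=\cB_\alpha$.
\end{Lemma}

\begin{proof}
Suppose that $\beta\in\cB_\alpha$ is not of this form. Then there are $i<j$ with $\beta_i<\alpha_i$ and $\beta_j>\alpha_{j+1}$. Take $j$ as large as possible. The vector $\beta'=\beta+\eps_i-\eps_j$ is a partition, and
$$w_d=|\alpha|-|\beta|=\sum_{k\le j}(\alpha_k-\beta_k)+\alpha_{j+1}>\alpha_{j+1}.$$
So $\beta_{j+1}<w_d\le w_{d-1}$ if $j<d-1$. By Lemma \ref{lem:link}, $\beta$ is linked to $\beta'$. Therefore the lexicographically largest element of $\cB$ has the form \eqref{eq:greedy}.

If $\alpha$ is integral, these steps stay in $\cB_\alpha$. They join each element of $\cB_\alpha$, through a chain of links, to one of the form \eqref{eq:greedy}. There is only one such element, since any two are comparable entrywise and have the same size. Following the chains backwards gives $\cB=\cB_\alpha$.
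\end{proof}

\section{Symmetric matrices}\label{sec:sym}

In this section $X$ is symmetric and $N=2d$. For distinct $a,b\le d$, set
$$Q_{ab}=\sum_{r\in\{2b-1,2b\}}E_{2a,r}E_{r,2a-1}.$$
Let $\cD$ consist of all $Q_{ab}$, all $E_{2a-1,2a}$, and all $E_{2a,2a-1}$.

\begin{Lemma}\label{lem:symvanish}
We have $\pi D=0$ for all $D\in\cD$.
\end{Lemma}

\begin{proof}
It is enough to take $a=1$ and $b=2$. The Lie algebra of $\omega$ contains $E_{12}$, $E_{21}$, $E_{23}+E_{41}$, and $E_{24}-E_{31}$. By \eqref{eq:invariance}, $\pi E_{12}=\pi E_{21}=0$ and
\[\pi(E_{23}E_{31}+E_{24}E_{41})=\pi(-E_{41}E_{31}+E_{31}E_{41})=0.\qedhere\]
\end{proof}

We now write out the corresponding relations. Choose two of the summands that generate $\cP(\bt)$, possibly the same one, say $W_u$ and $W_t$. Let $T_{\bi|\bj}\in W_u$ and $T'_{\bk|\bl}\in W_t$ be the linear forms of $\cP(\bt)$ given by the minors with the indicated sequences of rows and columns. By the definition of $\cP(\bt)$, they satisfy all linear relations among these minors. Write $\bk(q\to i)$ for the sequence $\bk$ with its $q$-th entry replaced by $i$.

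\begin{Definition}
Let $\bi=(i_0,\dots,i_u)$, $\bj=(j_1,\dots,j_{u-1})$, $\bk=(k_1,\dots,k_t)$, and $\bl=(l_1,\dots,l_t)$. The associated \emph{exchange quadric} is
\begin{equation}\label{eq:quadric}
\sum_{p=0}^{u}\sum_{q=1}^{t}(-1)^p\Big(T_{\bi\setminus i_p\,|\,k_q,\bj}\;T'_{\bk(q\to i_p)\,|\,\bl}+T_{\bi\setminus i_p\,|\,l_q,\bj}\;T'_{\bk\,|\,\bl(q\to i_p)}\Big).
\end{equation}
\end{Definition}

Up to sign, \eqref{eq:quadric} is the image in $\cP(\bt)$ of $Q_{12}(e_\bi\otimes e_\bj\otimes e_\bk\otimes e_\bl)$. Indeed, for $r=3,4$ we have
$$E_{2r}E_{r1}=E_{21}-\sum_{i,k}\Big(e_{k2}\frac{\partial}{\partial e_{i1}}\Big)\Big(e_{ir}\frac{\partial}{\partial e_{kr}}\Big),$$
and the image of $E_{21}$ maps to zero in $W_u$. In particular, the exchange quadrics lie in $\cK(\bt)$.

\begin{Example}\label{ex:plucker}
Let $u=t=2$ and $T=T'$. Take $\bi=(1,2,3)$, $\bj=(1)$, $\bk=(1,2)$, and $\bl=(2,4)$. Using the linear relation $T_{12|34}-T_{13|24}+T_{14|23}=0$, we find that \eqref{eq:quadric} is $-2$ times the Pl\"ucker relation
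$$T_{12|12}T_{12|34}-T_{12|13}T_{12|24}+T_{12|14}T_{12|23}.$$
\end{Example}

To show that the exchange quadrics generate, we study the spaces $\cN_\lambda(w)$ attached to $\cD$. The first step will force $\lambda$ to be doubled.

\begin{Lemma}\label{lem:frozen}
Let $d\ge2$, $v\in\cN_\lambda(w)$, and $\Gamma\in\supp v$. Then none of the arrays $\Gamma\pm\eps_{N-1,i}$ is a pattern.
\end{Lemma}

\begin{proof}
The vector $v$ is killed by $e=E_{N-1,N}$, by $f=E_{N,N-1}$, and by
$$J=\sum_{b<d}Q_{db}^\top=\sum_{r\le N-2}E_{N-1,r}E_{rN}.$$
By \eqref{eq:casimir},
$$2[J,f]=2\sum_{r\le N-2}(\Omega_{N-1,r}-\Omega_{Nr})\equiv 2Z_{N-1}-Z_{N-2}-Z_N+2fe.$$
So $v$ is an eigenvector of $2Z_{N-1}-Z_{N-2}-Z_N$. By (G4), two patterns in $\supp v$ cannot differ just by replacing row $N-1$ with a neighbor.

Suppose that $\Gamma^+=\Gamma+\eps_{N-1,i}$ is a pattern. Then $\Gamma$ is the only pattern in $\supp v$ that contributes to the coefficient of $\xi_{\Gamma^+}$ in $ev$. This coefficient is nonzero by (G2), a contradiction. The same argument with $f$ excludes $\Gamma-\eps_{N-1,i}$.
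\end{proof}

For $\beta\prec\alpha$ of lengths $k-1$ and $k$, put $\alpha*\beta=(\alpha_1,\beta_1,\alpha_2,\dots,\beta_{k-1},\alpha_k)$. A pattern $\Gamma$ with $d$ rows determines a \emph{doubled pattern} $\wt\Gamma$ with $2d$ rows. Its row $2k$ is the double of $\Gamma_k$, and its row $2k-1$ is $\Gamma_k*\Gamma_{k-1}$.

\begin{Proposition}\label{prop:sym}
If $0\ne v\in\cN_\lambda(w)$, then $\lambda=\wt\alpha$ for a partition $\alpha$, and $\supp v$ is the set of all $\wt\Gamma$ such that $\Gamma$ has top row $\alpha$ and weight $w$. In particular, $\dim\cN_\lambda(w)\le1$.
\end{Proposition}

\begin{proof}
The last assertion follows from the first, because a space whose nonzero vectors all have the same support has dimension at most one. We use induction on $d$. For $d=1$, the vector $v$ is $\mathfrak{sl}_2$-invariant, so $\lambda=(w_1,w_1)$.

Let $d\ge2$. Decompose $v$ according to rows $N-1$ and $N-2$. By (G1), each component lies in a copy of some $\cN_\nu(w_1,\dots,w_{d-1})$. So the first $N-2$ rows of a pattern in $\supp v$ form a doubled pattern. Let $\wt\beta$ and $\rho$ be its rows $N-2$ and $N-1$. Then $\rho_{2k}=\beta_k$, and hence $\lambda_{2k}\ge\beta_k\ge\lambda_{2k+1}$. It follows that the interval of possible values of $\rho_{2k-1}$ is all of $[\lambda_{2k},\lambda_{2k-1}]$. Lemma \ref{lem:frozen} now gives $\lambda=\wt\alpha$ and $\rho=\alpha*\beta$.

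By induction, there is thus a nonempty set $\cB$ of admissible partitions $\beta\prec\alpha$ such that
$$\supp v=\{\wt\Gamma\mid \Gamma\text{ has weight }w,\ \Gamma_d=\alpha,\ \Gamma_{d-1}\in\cB\}.$$
For $d=2$, the only candidate is $\beta=(w_1)$. For $d\ge3$, by Lemma \ref{lem:closed} it remains to show that $\cB$ is closed.

Write $p,q,r,s$ for $N-3,N-2,N-1,N$. The vector $v$ is killed by $E_{pq}$, by $E_{rs}$, and by $Q_{d-1,d}^\top=E_{pr}E_{rq}+E_{ps}E_{sq}$. Therefore
$$E_{pq}\Omega_{qr}v=E_{pr}E_{rq}v,\qquad E_{rs}E_{pr}E_{sq}v=(E_{pr}E_{rq}-E_{ps}E_{sq})v=2E_{pr}E_{rq}v.$$
With $v'=\frac12E_{pr}E_{sq}v$, we obtain
\begin{equation}\label{eq:key}
E_{N-3,N-2}\,\Omega_{N-2,N-1}\,v=E_{N-1,N}\,v'.
\end{equation}
The operator on the left changes only rows $N-3$ and $N-2$. The one on the right changes only row $N-1$.

Let $\beta,\beta'\in\cB_\alpha$ be linked through $\gamma$. Choose patterns $\Gamma$ and $\Gamma'$ of weight $w$ whose top three rows are $\alpha,\beta,\gamma$ and $\alpha,\beta',\gamma$, and whose other rows agree. Let $\beta^+$ and $\beta^-$ be the entrywise maximum and minimum of $\beta$ and $\beta'$, and put
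$$\mu=(\beta_1^+,\beta_1^-,\dots,\beta_{d-1}^+,\beta_{d-1}^-).$$
This is a neighbor of both $\wt\beta$ and $\wt{\beta'}$. Let $\Delta(x,y)$ be the array obtained from $\wt\Gamma$ by replacing rows $N-1$, $N-2$, $N-3$ with $\alpha*x$, $\mu$, $y*\gamma$. Since $\gamma\prec\beta^\pm\prec\alpha$, the patterns that have row $N-2$ equal to $\mu$ and agree with $\wt\Gamma$ outside these three rows are exactly the $\Delta(x,y)$ with $x,y\in\{\beta^-,\beta,\beta',\beta^+\}$.

Compare the coefficients of $\Delta(\beta,\beta^+)$ in \eqref{eq:key}. On the left, the only doubled pattern that contributes is $\wt\Gamma$, and it does so through the intermediate pattern $\Delta(\beta,\beta)$. By (G2) and (G3), we get a nonzero multiple of the coefficient of $\wt\Gamma$ in $v$. On the right, by (G2), we get a nonzero multiple of the coefficient of $\Delta(\beta^-,\beta^+)$ in $v'$. The same comparison applies to $\Delta(\beta',\beta^+)$ and $\wt{\Gamma'}$. Hence
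$$\beta\in\cB\iff\Delta(\beta^-,\beta^+)\in\supp v'\iff\beta'\in\cB,$$
and $\cB$ is closed.
\end{proof}

\begin{Theorem}\label{thm:sym}
For every $\bt$, the ideal $\cK(\bt)$ is generated by the exchange quadrics \eqref{eq:quadric}. In particular, they define $\cF(I_t)$, $\cR(I_t)$, and all multi-Rees algebras. Every product is of fiber type, and its Rees algebra and special fiber are defined by quadrics.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:symvanish} and Proposition \ref{prop:sym}, we can apply Proposition \ref{prop:criterion} for every $w$. The images of $E_{2a-1,2a}$ and $E_{2a,2a-1}$ map to zero in $\cP(\bt)$. The image of $Q_{ab}$ maps into the ideal generated by the exchange quadrics. This proves the first assertion. There are no relations of bidegree $(2,0)$, so the assertion on products follows from Lemma \ref{lem:diag}.
\end{proof}

\begin{Corollary}\label{cor:symmin}
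The space of minimal equations of $\cF(I_t)$ is
$$\bigoplus_{\substack{0\le b<a\le\min(t,n-t)\\ a-b\text{ even}}}\Sigma_{(t+a,\,t+b,\,t-b,\,t-a)}V.$$
\end{Corollary}

\begin{proof}
We have $W_t=\Sigma_{(t,t)}V$. By the formula for the symmetric square of a rectangular Schur module \cite{CR}, $\Sym^2W_t$ is the sum of the modules $\Sigma_{(t+a,t+b,t-b,t-a)}V$ with $0\le b\le a\le t$ and $a-b$ even. By Lemma \ref{lem:image}, those with $a=b$ make up $W_t^2$.
\end{proof}

For $t=2$ and $n\ge4$ there is a single summand. Thus the relations among $2$-minors are generated by the $\GL(V)$-orbit of the Pl\"ucker relation in Example \ref{ex:plucker}.

\begin{Proposition}\label{prop:koszul}
If $t\in\{1,n-1,n\}$, then $\cF(I_t)$ is a polynomial ring. If $2\le t\le n-2$, then it is not Koszul, so its defining ideal has no quadratic Gr\"obner basis.
\end{Proposition}

\begin{proof}
The first claim follows from Corollary \ref{cor:symmin}. For the second, begin with $(t,n)=(2,4)$. By Lemma \ref{lem:image} and Weyl's dimension formula, the components of $\cF(I_2)$ of degrees $1,\dots,4$ have dimensions
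\begin{gather*}
20,\qquad 105+84+1=190,\qquad 336+729+2\cdot35+20=1155,\\
2\cdot825+2640+2\cdot360+105+84+1=5200.
\end{gather*}
Let $H(z)$ be the Hilbert series. If the ring were Koszul, the Poincar\'e series of its residue field would be
$$1/H(-z)=1+20z+210z^2+1555z^3+9100z^4+\cdots.$$
Such a Poincar\'e series equals $\prod_{i\ge1}(1+z^{2i-1})^{c_{2i-1}}(1-z^{2i})^{-c_{2i}}$, where the deviations $c_i$ are nonnegative \cite[Section 7.1]{Av}. Here $c_1=c_2=20$, $c_3=15$, and $c_4=-55$, a contradiction.

For the general case we use retracts, as is done for generic matrices in \cite[Section 1.2]{BCV}. Write $\cF_{t,n}$ for our ring. Grade it by the number of times $0$, $1$, or $2$ that the index $n$ occurs in a minor. The part of degree zero is $\cF_{t,n-1}$. Next grade it by $2$ minus this number. The part of degree zero is then generated by the elements $x_{nn}M$, where $M$ is a $(t-1)$-minor of the Schur complement of $x_{nn}$, so it is isomorphic to $\cF_{t-1,n-1}$. Hence $\cF_{2,4}$ is a graded algebra retract of $\cF_{t,n}$ for $2\le t\le n-2$. Retracts of Koszul algebras are Koszul \cite{OHH}, and the result follows.
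\end{proof}

\subsection{Application to complete quadrics}
The variety of \emph{complete quadrics} is the closure of the image of the map
$$X\longmapsto\Big(X,\ \textstyle\bigwedge^2X,\ \dots,\ \bigwedge^{n-1}X\Big)\in\mathbb P(W_1^*)\times\dots\times\mathbb P(W_{n-1}^*)$$
on invertible symmetric matrices. Its multihomogeneous coordinate ring is $\cA(1,2,\dots,n-1)$. The coordinate ring of its Segre--Veronese embedding of multidegree $(a_1,\dots,a_{n-1})$ is $\cF(I_1^{a_1}\cdots I_{n-1}^{a_{n-1}})$. Theorem \ref{thm:sym} therefore gives the following.

\begin{Corollary}
For every $n$, the multihomogeneous prime ideal of the variety of complete quadrics is generated by the exchange quadrics. The ideal of each of its Segre--Veronese embeddings, inside its linear span, is generated by quadrics.
\end{Corollary}

For $n=4$, Lemma \ref{lem:image} gives $64+64+15+20=163$ quadrics. Together with the linear relation among the $2$-minors, this recovers the count of $164$ generators found by Brysiewicz, Fevola, and Sturmfels \cite[Theorem 3.1]{BFS}.

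\section{Skew-symmetric matrices}\label{sec:pf}

Now let $X$ be skew-symmetric, so that $N=d$ and $W_t=\bigwedge^{2t}V$. A partition is doubled if and only if it is \emph{even}, that is, all its entries are even.

For $a\ne b$, decompose $L_\lambda$ under the copy of $\gl_2$ with indices $a,b$. Let $P_{ab}$ be the projection onto the sum of the isotypic components whose highest weight is not even. For distinct $a,b,c$, set
$$C_{abc}=[\Omega_{bc},\Omega_{ab}]=E_{ab}E_{bc}E_{ca}-E_{ac}E_{cb}E_{ba}.$$
We have $P_{ab}^\top=P_{ab}$ and $C_{abc}^\top=-C_{abc}$. By \eqref{eq:casimir}, the sum $\Omega_{ab}+\Omega_{ac}+\Omega_{bc}$ commutes with each of its terms. Hence permuting $a,b,c$ changes $C_{abc}$ at most by a sign. Let $\cD$ consist of all $P_{ab}$ and all $C_{abc}$.

\begin{Lemma}\label{lem:pfvanish}
We have $\pi D=0$ for all $D\in\cD$.
\end{Lemma}

\begin{proof}
For $P_{ab}$, first multiply the factors $a$ and $b$. By \eqref{eq:howe} for $N=2$, the claim holds because $\Sigma_\nu V$ does not occur in $S$ unless $\nu$ is even. For $C_{123}$, use the identity $\pi E_{pq}=\pi E_{qp}$ from \eqref{eq:invariance} three times, moving commuting factors in between:
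\begin{align*}
\pi E_{12}E_{23}E_{31}&=\pi E_{21}E_{23}E_{31}=\pi E_{23}E_{21}E_{31}\\
&=\pi E_{32}E_{21}E_{31}=\pi E_{31}E_{32}E_{21}=\pi E_{13}E_{32}E_{21}.\qedhere
\end{align*}
\end{proof}

Choose three of the summands that generate $\cP(\bt)$, not necessarily distinct. Let $T_\bi$, $T'_\bj$, $T''_\bk$ be the linear forms in these summands given by the Pfaffians with index sequences $\bi,\bj,\bk$.

\begin{Definition}
The \emph{exchange cubic} associated to $\bi,\bj,\bk$ is
\begin{equation}\label{eq:cubic}
\sum_{p,q,r}\Big(T_{\bi(p\to j_q)}\,T'_{\bj(q\to k_r)}\,T''_{\bk(r\to i_p)}-T_{\bi(p\to k_r)}\,T'_{\bj(q\to i_p)}\,T''_{\bk(r\to j_q)}\Big),
\end{equation}
where $p,q,r$ run over the positions of $\bi,\bj,\bk$, respectively.
\end{Definition}

In words, one picks an index from each Pfaffian, rotates the three indices in both directions, and takes the difference. The operator $E_{aa}-\Omega_{ab}$ is the sum of all swaps of an index in factor $a$ with an index in factor $b$. Taking the commutator of two such sums shows that \eqref{eq:cubic} is, up to sign, the image of $C_{123}(e_\bi\otimes e_\bj\otimes e_\bk)$. In particular, it lies in $\cK(\bt)$.

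\begin{Proposition}\label{prop:pf}
If $0\ne v\in\cN_\lambda(w)$, then $\lambda=2\alpha$ for a partition $\alpha$, and $\supp v$ is the set of all $2\Gamma$ such that $\Gamma$ has top row $\alpha$ and weight $w$. In particular, $\dim\cN_\lambda(w)\le1$.
\end{Proposition}

\begin{proof}
We use induction on $d$. The case $d=1$ is trivial. For $d=2$, the weight spaces have dimension at most one, and $P_{12}v=0$ says that $\lambda$ is even.

Let $d\ge3$ and put $\alpha=\lambda/2\in(\frac12\NN)^d$. By (G1) and induction, there is a nonempty set $\cB\subset\cB_\alpha$ with the following property. A pattern with top row $\lambda$ lies in $\supp v$ if and only if its lower rows form a pattern $2\Gamma$, where $\Gamma$ has weight $(w_1,\dots,w_{d-1})$ and top row in $\cB$. By Lemma \ref{lem:closed}, it suffices to show that $\cB$ is closed and that $\alpha$ is integral.

\smallskip
\emph{Step 1: $\cB$ is closed.}
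By \eqref{eq:casimir}, we have $[\Omega_{d-1,d},Z_{d-1}]=2\sum_{a<d-1}C_{a,d-1,d}$. Thus
\begin{equation}\label{eq:commutator}
[\Omega_{d-1,d},Z_{d-1}]\,v=0.
\end{equation}
Let $\beta\in\cB$ be linked to $\beta'=\beta+\eps_i-\eps_j$ through $\gamma$, with $\beta_i<\alpha_i$ and $\beta_j>\alpha_{j+1}$. Then $\mu=\beta+\beta'$ satisfies $2\gamma\prec\mu\prec\lambda$. Choose a pattern $\Delta$ of weight $2w$ whose top three rows are $\lambda,\mu,2\gamma$ and whose other rows are even. Let $\Delta(\nu)$ be the array obtained by replacing $\mu$ with $\nu$.

The partition $\mu$ has exactly two odd entries, so its only even neighbors are $2\beta$ and $2\beta'$. By (G3), only $\Delta(2\beta)$ and $\Delta(2\beta')$ can contribute to the coefficient of $\xi_\Delta$ in \eqref{eq:commutator}. The contribution of $\Delta(2\beta)$ is the product of its coefficient in $v$, a matrix entry of $\Omega_{d-1,d}$, and $z(2\beta)-z(\mu)$. All three are nonzero, by (G3) and (G4). So $\Delta(2\beta')$ must be a pattern in $\supp v$, and $\beta'\in\cB$.

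\smallskip
\emph{Step 2: the position of the nonintegral entries.}
Suppose that $\alpha$ is not integral. By Lemma \ref{lem:closed}, $\cB$ contains a partition of the form \eqref{eq:greedy}. So the nonintegral entries of $\alpha$ are exactly $\alpha_p$ and $\alpha_{p+1}$. The $p$-th entry of \eqref{eq:greedy} is an integer and is at most $\alpha_p$, whence $\alpha_{p+1}<w_d$.

Choose an integer $M>\alpha_1$, and twist $L_\lambda$ by the automorphism $E_{ab}\mapsto2M\delta_{ab}-E_{d+1-b,d+1-a}$. This permutes the $C_{abc}$ up to sign and preserves evenness of $\gl_2$-highest weights. It turns $v$ into a nonzero element of $\cN_{2\alpha^*}(w^*)$, where
$$\alpha^*=(M-\alpha_d,\dots,M-\alpha_1),\qquad w^*=(M-w_d,\dots,M-w_1).$$
Applying the preceding argument to this element gives $M-\alpha_p<M-w_1$. Altogether,
\begin{equation}\label{eq:gap}
\alpha_p>w_1\ge w_d>\alpha_{p+1}.
\end{equation}

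\smallskip
\emph{Step 3: a contradiction.}
Put $m=d-1$, $i=\max(p-1,1)$, and $j=\min(p+1,m)$. Then $j-i\in\{1,2\}$. Choose $\beta\in\cB$ with $\beta_i$ as small as possible. The numbers $\alpha_{i+1}$ and $\alpha_j$ are not integers, so
\begin{equation}\label{eq:room}
\beta_i>\alpha_{i+1},\qquad\beta_j<\alpha_j.
\end{equation}
By \eqref{eq:gap}, we have $\beta_k>w_1$ for $k<p$ and $\beta_k<w_d$ for $k>p$. Since $|\beta|=w_1+\dots+w_m$, this gives $\beta_1>w_1$ if $p=1$, and $\beta_m<w_m$ if $p=m$. So in all cases
$$\beta_k>w_1\quad(k\le i),\qquad\beta_k<w_m\quad(k\ge j).$$
Put $\beta'=\beta-\eps_i+\eps_j$. Then $\beta'_k\ge w_1$ for $k\le i$, and $\beta'_k\le w_m$ for $k\ge j$. The vector $\beta'$ is a partition: this follows from these bounds if $j=i+1$, and from \eqref{eq:room} if $j=i+2$. The same bounds give the dominance inequalities for $q\le i$ and for $q\ge j-1$, so $\beta'$ is admissible.

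Lemma \ref{lem:link}, applied to $\beta'$, shows that $\beta'$ and $\beta$ are linked. By \eqref{eq:room} and Step 1, we get $\beta'\in\cB$. This contradicts the choice of $\beta$. Hence $\alpha$ is integral.
\end{proof}

For the fiber type property, we show that the cubics involving an entry of $X$ are redundant.

\begin{Lemma}\label{lem:entry}
Let $v\in L_\lambda[2w]$ and let $a,b,c$ be distinct. If $w_c=1$ and $P_{ac}v=P_{bc}v=0$, then $C_{abc}v=0$.
\end{Lemma}

\begin{proof}
Rename $a,b,c$ as $1,2,3$, and let $k\in\{1,2\}$. Under the $\gl_2$ with indices $k,3$, the components of $v$ have highest weights $(2w_k+2,0)$ and $(2w_k,2)$, since $(2w_k+1,1)$ is excluded. On each of them one checks that
$$E_{k3}v=E_{3k}u_k,\qquad\text{where }u_k=\frac{E_{k3}^2v}{2w_k+2}.$$
The weight of $u_k$ has third entry $0$, so $E_{13}$ and $E_{23}$ kill $u_k$. Hence the vector $u=E_{13}E_{23}v=E_{23}E_{13}v$ equals both $E_{12}u_2$ and $E_{21}u_1$. Therefore
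$$
[\Omega_{31},\Omega_{32}]v=E_{31}E_{12}E_{23}v-E_{32}E_{21}E_{13}v=E_{31}E_{32}u-E_{32}E_{31}u=0 .
$$
The operator on the left is $\pm C_{123}$.
\end{proof}

\begin{Theorem}\label{thm:pf}
For every $\bt$, the ideal $\cK(\bt)$ is generated by
\begin{itemize}
\item the bilinear relations $\Sigma_\nu V\subset W_{t_i}\otimes W_{t_j}$ for $i<j$, where $\nu=(\nu_1,\nu_2)$ has odd entries, and
\item the exchange cubics \eqref{eq:cubic} in which all three Pfaffians have size at least $4$.
\end{itemize}
In particular, the exchange cubics define $\cF(I_t)$, and together with the linear syzygies they define $\cR(I_t)$. Every product is of fiber type, and its Rees algebra is defined in degrees at most $3$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:entry}, the space $\cN_\lambda(w)$ does not change if we remove from $\cD$ the operators $C_{abc}$ with $\min(w_a,w_b,w_c)=1$. By Lemma \ref{lem:pfvanish} and Proposition \ref{prop:pf}, Proposition \ref{prop:criterion} applies to the remaining set. The operators $C_{abc}$ give the cubics, and the operators $P_{ab}$ give the bilinear relations. If the factors $a$ and $b$ come from the same summand $W_t$, then $P_{ab}$ contributes nothing, because $\Sym^2(\bigwedge^{2t}V)$ contains only modules $\Sigma_\nu V$ with $\nu$ even \cite[I.8, Example 9]{Mac}.

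Thus $\cK(1,\bt)$ is generated in bidegrees $(1,1)$, $(0,2)$, and $(0,3)$. Lemma \ref{lem:diag} gives the assertion on products.
\end{proof}

\begin{Corollary}\label{cor:pfmin}
The space of minimal equations of $\cF(I_t)$ is $\bigoplus_\lambda(\Sigma_\lambda V)^{\oplus m_\lambda}$, where $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ runs over the partitions of $6t$ and
$$
m_\lambda=\begin{cases}\lfloor g/6\rfloor+1&\text{if }g\equiv3,5\pmod 6,\\ \lfloor g/6\rfloor&\text{otherwise,}\end{cases}
\qquad g=\min(\lambda_1-\lambda_2,\ \lambda_2-\lambda_3).
$$
It is nonzero if and only if $4\le2t\le n-3$.
\end{Corollary}

\begin{proof}
By Thrall's formula \cite[I.8, Example 9]{Mac}, the multiplicity of $\Sigma_\lambda V$ in $\Sym^3(\bigwedge^{2t}V)$ is $m_\lambda+1$ if $\lambda$ is even, and $m_\lambda$ otherwise. Subtract $W_t^3$, using Lemma \ref{lem:image}. If $m_\lambda>0$, then $g\ge3$, so $\lambda_1\ge2t+3$ and $\lambda_3\le2t-3$. Conversely, $\lambda=(2t+3,2t,2t-3)$ has $m_\lambda=1$.
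\end{proof}

\begin{Example}
The relations among $4$-Pfaffians are minimally generated by $\Sigma_{(7,4,1)}V\oplus\Sigma_{(9,3)}V$. For $n=7$ this gives $224$ cubics in $35$ variables. In this case the variety is one of the orbit closures in $\bigwedge^3\KK^7$ studied in \cite{KW}.
\end{Example}

\section{Generic matrices}\label{sec:gen}

Let $X$ be a generic $n\times n'$ matrix and put $V'=\KK^{n'}$. Then $S=\Sym(V\otimes V')$ and $W_t=\bigwedge^tV\otimes\bigwedge^tV'$. The fiber type property can be proved without knowing the equations of the special fiber.

\begin{Theorem}\label{thm:gen}
For every $\bt$, the ideal $\cK(1,\bt)$ is generated in bidegrees $(1,1)$ and $(0,*)$. In particular, every product is of fiber type.
\end{Theorem}

\begin{proof}
Define $\cE'_d$ from $V'$ in the same way as $\cE_d$. Taking determinants extends the pairing $(e_{ip},e'_{jq})\mapsto x_{ij}\delta_{pq}$ to a map $\pi\colon\cE_d\otimes\cE'_d\to S$ with
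$$\pi(E_{pq}u\otimes u')=\pi(u\otimes E_{qp}u').$$
Its restriction $\pi_w$ to $U_w=\cE_d[w]\otimes\cE'_d[w]=W_{w_1}\otimes\dots\otimes W_{w_d}$ is multiplication. By Schur's lemma, $\pi$ vanishes on $\Sigma_\lambda V\otimes\Sigma_\mu V'\otimes L_\lambda\otimes L_\mu$ for $\lambda\ne\mu$. For $\lambda=\mu$, it is the bilinear form of $L_\lambda$ tensored with an equivariant map $\Sigma_\lambda V\otimes\Sigma_\lambda V'\to S$. If its source is nonzero, this map is injective, since the image of $\pi$ contains the product of the leading minors of sizes $\lambda_1,\dots,\lambda_d$. Thus the image of $\pi_w$ contains $\Sigma_\lambda V\otimes\Sigma_\lambda V'$ whenever $L_\lambda[w]\ne0$.

A component of $\cP(1,\bt)$ of total degree $d\ge3$ that involves the variables $x_{ij}$ is a quotient of some $U_w$ with $w_d=1$. Put $\bar w=(w_1,\dots,w_{d-1})$. Let $R\subset\ker\pi_w$ be the sum of $(\ker\pi_{\bar w})\otimes W_1$ and the images of the operators $\Omega_{ab}\otimes1-1\otimes\Omega_{ab}$. These are multiples of relations of degrees $d-1$ and $2$. It suffices to show that $R=\ker\pi_w$.

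Consider a nonzero functional on the multiplicity space of $\Sigma_\lambda V\otimes\Sigma_\mu V'$ in $U_w/R$. Through the bilinear form of $L_\mu$, it gives a nonzero linear map $v\colon L_\lambda[w]\to L_\mu[w]$. This map commutes with all $\Omega_{ab}$, and hence with $Z_d$. Decompose its source and target into the spaces $L_\nu[\bar w]$, using (G1). The description of $\pi$ for $d-1$ factors shows that $v$ is a scalar $c_\nu$ between the two copies of $L_\nu[\bar w]$, and is zero between summands with different $\nu$.

In particular, some $\nu$ satisfies $\nu\prec\lambda$ and $\nu\prec\mu$. Since $w_d=1$, the partitions $\lambda$ and $\mu$ are equal or neighbors. By (G4) they are equal. As $v$ commutes with $\Omega_{d-1,d}$, (G3) gives $c_\nu=c_{\nu'}$ for linked $\nu,\nu'\in\cB_\lambda$. By Lemma \ref{lem:closed}, $v$ is a scalar.

So $U_w/R$ is multiplicity free, and each of its summands occurs in the image of $\pi_w$. Hence $R=\ker\pi_w$. The assertion on products follows from Lemma \ref{lem:diag}.
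\end{proof}

\section{Further questions}\label{sec:questions}

Our proofs use complete reducibility and the Gelfand--Tsetlin basis, whereas the relations \eqref{eq:quadric} and \eqref{eq:cubic} have integer coefficients.

\begin{Problem}
In which positive characteristics do Theorems \ref{thm:sym} and \ref{thm:pf} hold?
\end{Problem}

The degree bounds do not survive passage to coordinate sections. If $X$ is symmetric, $n\ge3$, and we set $x_{nn}=0$, then one $(n-1)$-minor of the adjugate vanishes. The special fiber of $I_{n-1}$ becomes a hypersurface of degree $n-1$. This parallels the Hankel phenomenon found in \cite{ALMSS}.

\begin{Problem}
Determine the blowup algebras of symmetric and skew-symmetric matrices with a staircase of zeros in one corner. Are these ideals of fiber type?
\end{Problem}

Finally, Proposition \ref{prop:koszul} shows that the usual bounds for the syzygies of Koszul algebras are not available here.

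\begin{Problem}
Are the degrees of the $i$-th syzygies of $\cF(I_t)$ bounded by a linear function of $i$ that is independent of $t$ and $n$?
\end{Problem}

\end{document}
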